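\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathsf{Id}}
\newcommand{\ot}{\otimes}
\newcommand{\oA}{\otimes_{A}}
\newcommand{\oAo}{\otimes_{A^{o}}}
\newcommand{\Der}{\mathsf{Der}_{\K}}

\title[Lu's antipodes and the Hopf condition]{On Lu's antipodes and the Hopf condition for bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf algebroid; bialgebroid; antipode; Galois map; Lie-Rinehart algebra; separable algebra}
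\subjclass[2020]{Primary: 16T05; 16T10. Secondary: 16H05; 16S40; 17B66}

\begin{document}

\begin{abstract}
We show that a Hopf algebroid in the sense of Lu need not be one in the sense of Schauenburg or of B\"ohm and Szlach\'anyi, we determine all the implications among the three notions, and we classify the separable base algebras over which Lu's axioms imply the others.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The definitions of a bialgebroid over a non-commutative algebra $A$ given by Takeuchi \cite{Takeuchi}, Lu \cite{Lu} and Xu \cite{Xu} are equivalent \cite{BM}. For Hopf algebroids, three different definitions are in use. Lu \cite{Lu} asks for an anti-automorphism $\tau$ of the total algebra $\cB$ satisfying two antipode identities, the second of which involves a linear section of the projection $\cB\ot\cB\to\cB\oA\cB$. Schauenburg \cite{Schauenburg} asks for a Galois map to be bijective. B\"ohm and Szlach\'anyi \cite{BS} ask again for an anti-automorphism, subject to axioms in which no section appears.

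The relation between the last two notions is understood. A B\"ohm-Szlach\'anyi antipode makes the Galois map bijective \cite{BS}, and Kr\"ahmer and Rovi \cite{KR} showed that the converse fails. The position of Lu's notion, the oldest of the three, has remained unclear (see the discussion in \cite[\S4.6]{Bohm}). It was observed in \cite{BS} that a B\"ohm-Szlach\'anyi antipode may violate Lu's axioms. In that example, however, the bialgebroid is a group algebra, and so it has another antipode which satisfies them. As far as we know, the main question has stayed open:
\begin{quote}
\emph{Is every Hopf algebroid in the sense of Lu a Hopf algebroid in the sense of B\"ohm and Szlach\'anyi, or at least in the sense of Schauenburg?}
\end{quote}

We answer it in the negative, over every field (Theorem \ref{thm:counter}). One counterexample is commutative and has dimension $8$. Others are cocommutative and have an involutive antipode, and these exist over the coordinate ring of any smooth affine variety of positive dimension. The reason is that the freedom in the choice of the section makes Lu's second identity a congruence modulo a space of twisted commutators, and this space may contain $1$. This happens, for instance, for the smash product attached to a Lie algebra of vector fields without common zeros. Tensoring such a Hopf algebroid with a suitable bialgebra preserves Lu's axioms and destroys the injectivity of the Galois map.

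We then complete the comparison. A Lu antipode is a B\"ohm-Szlach\'anyi antipode exactly when the Galois map is bijective (Corollary \ref{cor:LuBS}), and there is a B\"ohm-Szlach\'anyi Hopf algebroid whose underlying bialgebroid has no Lu antipode at all (Theorem \ref{thm:noLu}). Finally, we find all the separable algebras $A$ over which the question has a positive answer: they are the commutative ones without non-trivial automorphisms. If the antipode is required to exchange source and target, they are those whose simple factors have degree invertible in the ground field (Theorem \ref{thm:separable}).

The paper is organized as follows. Section \ref{sec:prelim} recalls the three definitions. In \S\ref{ssec:sectionfree} we remove the section from Lu's axioms and in \S\ref{ssec:galois} we compare them with the Galois condition. Section \ref{sec:independence} contains the counterexamples and Section \ref{sec:separable} deals with separable bases. We close with some remarks in \S\ref{ssec:final}.

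\subsection*{Notation}

The ground field $\K$ is arbitrary and $\ot$ means $\ot_\K$. Algebras are associative, unital and non-zero, and their morphisms are $\K$-linear. We write $A^{o}$ for the opposite of an algebra $A$ and $A^e$ for $A\ot A^{o}$. Comultiplications are written $\Delta(x)=x_{(1)}\ot x_{(2)}$, with summation understood. For subspaces $V,W$ of an algebra, $[V,W]$ is the linear span of the commutators $vw-wv$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bialgebroids}

Let $\cB$ be an algebra with a homomorphism $s\colon A\to\cB$ and an anti-homomorphism $t\colon A\to\cB$ whose images commute. We set
\[
\cB\oA\cB\coloneqq(\cB\ot\cB)/I,\qquad I\coloneqq\big\langle\, t(a)x\ot y-x\ot s(a)y \;\big|\; a\in A,\ x,y\in\cB\,\big\rangle,
\]
and we denote the projection by $\pi$. A (left) \emph{bialgebroid} structure consists of a coassociative map $\Delta\colon\cB\to\cB\oA\cB$ and a map $\varepsilon\colon\cB\to A$, both linear and unital, such that
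\begin{gather*}
\Delta\big(s(a)t(b)x\big)=s(a)x_{(1)}\oA t(b)x_{(2)},\qquad x_{(1)}t(a)\oA x_{(2)}=x_{(1)}\oA x_{(2)}s(a),\\
\Delta(xy)=x_{(1)}y_{(1)}\oA x_{(2)}y_{(2)},\qquad s\big(\varepsilon(x_{(1)})\big)x_{(2)}=x=t\big(\varepsilon(x_{(2)})\big)x_{(1)},\\
\varepsilon\big(s(a)t(b)x\big)=a\varepsilon(x)b,\qquad \varepsilon\big(xs(\varepsilon(y))\big)=\varepsilon(xy)=\varepsilon\big(xt(\varepsilon(y))\big)
\end{gather*}
for all $a,b\in A$ and $x,y\in\cB$. In particular $\varepsilon\circ s=\varepsilon\circ t=\id$, and $s$, $t$ and $\Delta$ are injective. We refer to \cite{Bohm} for the general theory.

\subsection{Three notions of Hopf algebroid}

Let $\cB$ be a bialgebroid over $A$.

\begin{definition}[\cite{Lu}]\label{def:Lu}
A \emph{Lu antipode} is an algebra anti-automorphism $\tau$ of $\cB$ such that
\begin{enumerate}[label=(L\arabic*),ref=(L\arabic*)]
\item\label{L1} $\tau\circ t=s$;
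\item\label{L2} $\tau(x_{(1)})x_{(2)}=t\big(\varepsilon(\tau(x))\big)$ for all $x\in\cB$;
\item\label{L3} there is a linear section $\gamma$ of $\pi$ with $\mu_\tau\circ\gamma\circ\Delta=s\circ\varepsilon$, where $\mu_\tau(x\ot y)\coloneqq x\tau(y)$.
\end{enumerate}
The pair $(\cB,\tau)$ is then a \emph{Lu Hopf algebroid}.
\end{definition}

The left-hand side of \ref{L2} makes sense because, by \ref{L1}, the map $x\oA y\mapsto\tau(x)y$ is well defined.

\begin{definition}[\cite{Schauenburg}]
Let $\cB\oAo\cB$ be the quotient of $\cB\ot\cB$ by the span of the elements $xt(a)\ot y-x\ot t(a)y$. The \emph{Galois map} of $\cB$ is
\[
\beta\colon\cB\oAo\cB\to\cB\oA\cB,\qquad x\oAo y\mapsto x_{(1)}\oA x_{(2)}y.
\]
If it is bijective, $\cB$ is called a \emph{left Hopf algebroid}, or a $\times_A$-Hopf algebra.
\end{definition}

In a left Hopf algebroid one sets $x_+\oAo x_-\coloneqq\beta^{-1}(x\oA1)$. By \cite[Proposition 3.7]{Schauenburg},
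\begin{align}
x_{+(1)}\oA x_{+(2)}x_-&=x\oA1,\label{eq:S1}\\
x_{(1)+}\oAo x_{(1)-}x_{(2)}&=x\oAo1,\label{eq:S2}\\
x_+\ot x_{-(1)}\ot x_{-(2)}&=x_{++}\ot x_-\ot x_{+-}.\label{eq:S3}
\end{align}
The last identity holds in the quotient of $\cB^{\ot3}$ in which the first and third factors are balanced as in $\oAo$, and the second and third as in $\oA$.

\begin{definition}[\cite{BS}]
A \emph{B\"ohm-Szlach\'anyi antipode} is an algebra anti-automorphism $S$ of $\cB$ such that $S\circ t=s$ and, for all $x\in\cB$,
\begin{align}
S(x_{(1)})_{(1)}\,x_{(2)}\oA S(x_{(1)})_{(2)}&=1\oA S(x),\label{eq:BS1}\\
S^{-1}(x_{(2)})_{(1)}\oA S^{-1}(x_{(2)})_{(2)}\,x_{(1)}&=S^{-1}(x)\oA1.\label{eq:BS2}
\end{align}
\end{definition}

A bialgebroid with a B\"ohm-Szlach\'anyi antipode is a left Hopf algebroid. The same holds for the variant of this notion in which the antipode need not be bijective \cite[\S4.6]{Bohm}.

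\section{Lu's axioms revisited}

\subsection{Removing the section}\label{ssec:sectionfree}

Throughout this subsection $\tau$ is an anti-endomorphism of $\cB$ satisfying \ref{L1}.

\begin{lemma}\label{lem:L2}
Condition \ref{L2} holds if and only if $\tau(x_{(1)})x_{(2)}\in t(A)$ for all $x\in\cB$. In this case $\tau\circ s=t\circ\sigma$ for a unique algebra endomorphism $\sigma$ of $A$, which is injective if $\tau$ is.
\end{lemma}

\begin{proof}
We always have
\[
\varepsilon\big(\tau(x_{(1)})x_{(2)}\big)=\varepsilon\big(\tau(x_{(1)})s(\varepsilon(x_{(2)}))\big)=\varepsilon\big(\tau\big(t(\varepsilon(x_{(2)}))x_{(1)}\big)\big)=\varepsilon(\tau(x)).
\]
Since $\varepsilon\circ t=\id$, the first claim follows. As $\Delta(s(a))=s(a)\oA1$, condition \ref{L2} gives $\tau(s(a))\in t(A)$. The second claim follows, because $s$ and $t$ are injective.
\end{proof}

Consider now the space of twisted commutators
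\[
J_\tau\coloneqq\big\langle\, t(a)x-x\,\tau(s(a))\;\big|\;a\in A,\ x\in\cB\,\big\rangle\subseteq\cB .
\]
Since $\mu_\tau\big(t(a)x\ot y-x\ot s(a)y\big)=t(a)x\tau(y)-x\tau(y)\tau(s(a))$, we have
\begin{equation}\label{eq:J}
\mu_\tau(I)=J_\tau .
\end{equation}
Hence $\mu_\tau$ induces a map $\overline{\mu}_\tau\colon\cB\oA\cB\to\cB/J_\tau$.

\begin{lemma}\label{lem:L3}
Condition \ref{L3} holds if and only if $\overline{\mu}_\tau(\Delta(x))=s(\varepsilon(x))+J_\tau$ for all $x\in\cB$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, let $\gamma_0$ be any linear section of $\pi$. The linear map $\mu_\tau\circ\gamma_0\circ\Delta-s\circ\varepsilon$ takes values in $J_\tau$. By \eqref{eq:J} it equals $\mu_\tau\circ f$ for some linear map $f\colon\cB\to I$. As $\Delta$ is injective, $f=g\circ\Delta$ for some linear map $g\colon\cB\oA\cB\to I$. Then $\gamma\coloneqq\gamma_0-g$ is a section of $\pi$ satisfying \ref{L3}.
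\end{proof}

\subsection{Antipodes and the Galois map}\label{ssec:galois}

The next statement is in the spirit of the equivalent forms of the B\"ohm-Szlach\'anyi axioms given in \cite[\S4]{BS}. We prove it in the form in which we need it.

\begin{proposition}\label{prop:BS}
Let $\tau$ be an anti-automorphism of $\cB$ satisfying \ref{L1} and \ref{L2}. If $\cB$ is a left Hopf algebroid, then $\tau$ is a B\"ohm-Szlach\'anyi antipode.
\end{proposition}

\begin{proof}
Put $\chi\coloneqq\varepsilon\circ\tau$. Applying $u\oA v\mapsto\tau(u)v$ to \eqref{eq:S1} and using \ref{L2}, we get
\begin{equation}\label{eq:tau}
\tau(x)=t\big(\chi(x_+)\big)x_- .
\end{equation}
By \ref{L1} we have $\chi(xt(a))=a\chi(x)$. Therefore $u\ot v\ot w\mapsto v\oA t(\chi(u))w$ is well defined on the space in which \eqref{eq:S3} holds, and
\[
\Delta(\tau(x))\stackrel{\eqref{eq:tau}}{=}x_{-(1)}\oA t\big(\chi(x_+)\big)x_{-(2)}\stackrel{\eqref{eq:S3}}{=}x_-\oA t\big(\chi(x_{++})\big)x_{+-}\stackrel{\eqref{eq:tau}}{=}x_-\oA\tau(x_+).
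\]
Again by \ref{L1}, the map
\[
\omega\colon\cB\oAo\cB\to\cB\oA\cB,\qquad u\oAo v\mapsto v\oA\tau(u),
\]
is well defined and bijective, and we have just shown that $\Delta(\tau(x))=\omega(x_+\oAo x_-)$. For $S=\tau$, the left-hand side of \eqref{eq:BS1} is thus
\[
\omega\big(x_{(1)+}\oAo x_{(1)-}x_{(2)}\big)\stackrel{\eqref{eq:S2}}{=}\omega(x\oAo1)=1\oA\tau(x).
\]
The left-hand side of \eqref{eq:BS2} is $\beta(\omega^{-1}(\Delta(x)))$. Writing $x=\tau(y)$, it becomes $\beta(y_+\oAo y_-)=y\oA1$, as required.
\end{proof}

\begin{corollary}\label{cor:LuBS}
A Lu antipode is a B\"ohm-Szlach\'anyi antipode if and only if the Galois map is bijective.
\end{corollary}

\section{Independence of the axioms}\label{sec:independence}

\subsection{Degenerate antipodes}

\begin{definition}
We call a Lu Hopf algebroid $(\cB,\tau)$ \emph{degenerate} if $1\in J_\tau$.
\end{definition}

Since $s(A)$ commutes with $t(A)$, the space $J_\tau$ is stable under left multiplication by $s(A)$. Thus $s(A)\subseteq J_\tau$ in the degenerate case. Two familiar families contain degenerate members.

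\begin{example}\label{ex:env}
Let $\sigma$ be an automorphism of $A$. The algebra $A^e$ is a bialgebroid \cite{Lu}, with $s(a)=a\ot1$, $t(b)=1\ot b^{o}$ and
\[
\Delta(a\ot b^{o})=(a\ot1)\oA(1\ot b^{o}),\qquad \varepsilon(a\ot b^{o})=ab.
\]
The anti-automorphism $\tau_\sigma(a\ot b^{o})\coloneqq b\ot\sigma(a)^{o}$ satisfies \ref{L1} and $\tau_\sigma\circ s=t\circ\sigma$. Moreover
\[
\tau_\sigma(a\ot1)(1\ot b^{o})=t\big(b\sigma(a)\big)\qquad\text{and}\qquad(a\ot1)\tau_\sigma(1\ot b^{o})=s(ab),
\]
so $\tau_\sigma$ is a Lu antipode by Lemmas \ref{lem:L2} and \ref{lem:L3}. We have
\[
J_{\tau_\sigma}=A\ot[A,A]_\sigma^{\,o},\qquad\text{where}\quad[A,A]_\sigma\coloneqq\big\langle\, bc-\sigma(c)b\;\big|\;b,c\in A\,\big\rangle.
\]
Hence $(A^e,\tau_\sigma)$ is degenerate if and only if $1\in[A,A]_\sigma$.
\end{example}

\begin{example}\label{ex:smash}
Let a Lie algebra $L$ act by derivations on a commutative algebra $A$. The smash product $\cB=A\mathbin{\#}U(L)$ is a cocommutative bialgebroid, with $s=t$ the inclusion of $A$ and
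\[
\Delta(au)=au_{(1)}\oA u_{(2)},\qquad\varepsilon(au)=a\,\varepsilon(u)\qquad(a\in A,\ u\in U(L)).
\]
The rules $\tau(a)=a$ and $\tau(X)=-X$, for $X\in L$, respect the defining relations of $\cB$. They define an involutive anti-automorphism, which restricts to the antipode of $U(L)$. Since
\[
\tau(au_{(1)})u_{(2)}=\tau(u_{(1)})\,a\,u_{(2)}=\tau(u)\cdot a\in A\qquad\text{and}\qquad au_{(1)}\tau(u_{(2)})=a\,\varepsilon(u),
\]
it is a Lu antipode by Lemmas \ref{lem:L2} and \ref{lem:L3}. Here $J_\tau=[A,\cB]$, which contains $[aX,b]=aX(b)$ for all $a,b\in A$ and $X\in L$. Hence $(\cB,\tau)$ is degenerate whenever the elements $X(b)$ generate the unit ideal of $A$.
\end{example}

If $\cB$ is a bialgebroid over $A$ and $H$ is a $\K$-bialgebra, then $\cB\ot H$ is a bialgebroid over $A$. Its source and target are those of $\cB$, and
\[
\Delta(x\ot h)=(x_{(1)}\ot h_{(1)})\oA(x_{(2)}\ot h_{(2)}),\qquad\varepsilon(x\ot h)=\varepsilon(x)\varepsilon(h).
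\]

\begin{proposition}\label{prop:tensor}
Let $(\cB,\tau)$ be a degenerate Lu Hopf algebroid. Let $H$ be a bialgebra with an algebra anti-automorphism $\theta$ such that $\theta(h_{(1)})h_{(2)}\in\K1$ for all $h\in H$. Then $\tau\ot\theta$ is a Lu antipode of $\cB\ot H$. The Galois map of $\cB\ot H$ is not injective if that of $H$ is not.
\end{proposition}

\begin{proof}
Clearly $\tau\ot\theta$ is an anti-automorphism satisfying \ref{L1}. Since
\[
\tau(x_{(1)})x_{(2)}\ot\theta(h_{(1)})h_{(2)}\in t(A)\ot\K1,
\]
it satisfies \ref{L2} by Lemma \ref{lem:L2}. Next, $J_{\tau\ot\theta}=J_\tau\ot H$. The class of $\Delta(x\ot h)$ under $\overline{\mu}_{\tau\ot\theta}$ is represented by $s(\varepsilon(x))\ot h_{(1)}\theta(h_{(2)})$, by Lemma \ref{lem:L3} applied to $\tau$. As $s(A)\subseteq J_\tau$, this element and $s(\varepsilon(x))\ot\varepsilon(h)1$ both lie in $J_\tau\ot H$. So \ref{L3} holds, again by Lemma \ref{lem:L3}.

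Up to reordering the factors, the Galois map of $\cB\ot H$ is the tensor product of the Galois maps of $\cB$ and $H$. The space $\cB\oAo\cB$ is non-zero, because multiplication maps it onto $\cB$. The last claim follows.
\end{proof}

\subsection{Lu Hopf algebroids which are not Hopf}

Let $H_0=\K1\oplus\K e$ be the bialgebra of the monoid $\{1,e\}$ with $e^2=e$. The assignment $\theta(e)\coloneqq1-e$ defines an involutive automorphism of the commutative algebra $H_0$. We have $\theta(1)1=1$ and $\theta(e)e=0$, so Proposition \ref{prop:tensor} applies. The Galois map of $H_0$ sends $e\ot(1-e)$ to $e\ot e(1-e)=0$. This proves the following.

\begin{corollary}\label{cor:double}
If $(\cB,\tau)$ is a degenerate Lu Hopf algebroid, then $(\cB\ot H_0,\tau\ot\theta)$ is a Lu Hopf algebroid whose Galois map is not injective.
\end{corollary}

\begin{theorem}\label{thm:counter}
Over every field $\K$ there are Lu Hopf algebroids $(\cB,\tau)$ which are not left Hopf algebroids, and which therefore have no B\"ohm-Szlach\'anyi antipode. One can choose them in each of the following ways.
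\begin{enumerate}[label=(\alph*)]
\item The base is $\K\times\K$ and $\cB$ is commutative of dimension $8$.
\item The base is the coordinate ring of any given irreducible smooth affine variety of positive dimension, $s=t$, the bialgebroid $\cB$ is cocommutative and $\tau^2=\id$.
\item If $\K$ has characteristic $p>0$: the base is $\mathsf{Mat}_p(\K)$, the algebra $\cB$ is semisimple of dimension $2p^4$ and $\tau^2=\id$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:double}, it is enough to exhibit suitable degenerate Lu Hopf algebroids.

For (a), take Example \ref{ex:env} with $\sigma$ the exchange of the two factors of $A=\K\times\K$. If $c=(1,0)$, then $c-\sigma(c)=(1,-1)$ is invertible, and so $[A,A]_\sigma=A$.

For (b), take Example \ref{ex:smash} with $L=\Der(A)$. The module $\Omega^1_{A}$ is projective of positive rank. Hence for each maximal ideal of $A$ there are $X\in L$ and $b\in A$ with $X(b)$ outside that ideal, and the elements $X(b)$ generate $A$.

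For (c), take Example \ref{ex:env} with $\sigma=\id$. The identity matrix has trace zero, so it belongs to $[A,A]$.
\end{proof}

For $A=\K[x]$ and $L=\K\,\partial_x$, Example \ref{ex:smash} yields a counterexample whose total algebra is the product of two copies of the first Weyl algebra.

\subsection{A Hopf algebroid with no Lu antipode}

We turn to the opposite implication. Recall that the universal enveloping algebra $\cU=U(A,L)$ of a Lie-Rinehart algebra $L$ over a commutative algebra $A$ \cite{Rinehart} is a cocommutative bialgebroid \cite{Xu}. Its source and target are the inclusion of $A$, and $\Delta(W)=W\oA1+1\oA W$, $\varepsilon(W)=0$ for $W\in L$. It is always a left Hopf algebroid \cite{KK}. Its B\"ohm-Szlach\'anyi antipodes correspond to flat right connections on $A$ \cite{KP}, a description used in \cite{KR} to produce an example with no antipode. We construct one in which flat right connections exist, but none of them is compatible with \ref{L3}.

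Let $A=\K[x]/(x^2)$ and let $L$ be the free $A$-module with basis $X,Y,Z$. Let $X$ and $Y$ act on $A$ by zero, let $Z$ act by the derivation with $Z(x)=x$, and set
\begin{equation}\label{eq:brackets}
[X,Y]=xZ,\qquad[Z,X]=X,\qquad[Z,Y]=0 .
\end{equation}
Extend the bracket by the Leibniz rule. Since $xZ$ acts on $A$ by zero, the anchor preserves brackets. The Jacobiator is therefore $A$-trilinear and alternating, and it vanishes because
\[
[Z,[X,Y]]=xZ=[[Z,X],Y]+[X,[Z,Y]].
\]
So $L$ is a Lie-Rinehart algebra. The algebra $\cU=U(A,L)$ is generated by $x,X,Y,Z$, subject to \eqref{eq:brackets} and
\begin{equation}\label{eq:rels}
x^2=0,\qquad[X,x]=[Y,x]=0,\qquad[Z,x]=x .
\end{equation}

\begin{theorem}\label{thm:noLu}
The bialgebroid $\cU$ has an involutive B\"ohm-Szlach\'anyi antipode, but it has no Lu antipode.
\end{theorem}

\begin{proof}
Set $S(x)=x$, $S(X)=-X$, $S(Y)=-Y$ and $S(Z)=1-Z$. These rules reverse the relations \eqref{eq:brackets} and \eqref{eq:rels}. For the first relation, this is the computation
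\[
[S(Y),S(X)]=-xZ=(1-Z)x=S(Z)S(x),
\]
and the others are immediate. Hence $S$ is an involutive anti-automorphism satisfying \ref{L1}.

Put $\Phi(u)\coloneqq S(u_{(1)})u_{(2)}$, so that $\Phi(1)=1$. Suppose that $\Phi(u)=a\in A$. Then $\Phi(ux)=xa\in A$ and, for $W\in\{X,Y,Z\}$,
\[
\Phi(uW)=S(W)a+aW=\big(S(W)+W\big)a-W(a)\in A .
\]
By induction $\Phi(\cU)\subseteq A$. In view of Lemma \ref{lem:L2} and Proposition \ref{prop:BS}, $S$ is a B\"ohm-Szlach\'anyi antipode.

Suppose now that $\tau$ is a Lu antipode. By \ref{L1} it is the identity on $A$. By \ref{L2}, $\delta(W)\coloneqq\tau(W)+W$ belongs to $A$ for all $W\in L$. Apply $\tau$ to the relation $[X,Y]=xZ$. Since $X$ and $Y$ commute with $A$, we find
\[
-xZ=[\tau(Y),\tau(X)]=\tau(Z)x=-xZ-x+\delta(Z)x .
\]
Thus $\delta(Z)x=x$, that is, $\delta(Z)\in1+\K x$. On the other hand, Lemma \ref{lem:L3} applied to the element $Z$ gives
\[
\delta(Z)=Z+\tau(Z)\in J_\tau=[A,\cU].
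\]
The relations \eqref{eq:brackets} and \eqref{eq:rels} show that there is an algebra map $\cU\to\K$ sending the four generators to $0$. It vanishes on $[A,\cU]$ and it sends $\delta(Z)$ to $1$, a contradiction.
\end{proof}

This completes the comparison. For a bialgebroid, a B\"ohm-Szlach\'anyi antipode implies the left Hopf condition, and a Lu antipode together with the left Hopf condition implies a B\"ohm-Szlach\'anyi antipode. By Theorems \ref{thm:counter} and \ref{thm:noLu} and by \cite{KR}, there is no further implication among the three properties.

\section{Separable base algebras}\label{sec:separable}

\subsection{A sufficient condition}

A \emph{separability idempotent} of $A$ is an element $e^1\ot e^2\in A\ot A$, with summation understood, such that $e^1e^2=1$ and $ae^1\ot e^2=e^1\ot e^2a$ for all $a\in A$. It provides a preferred section of $\pi$. This is the device which relates bialgebroids to weak bialgebras in \cite{EN,Schauenburg-weak}. We show that, under an extra assumption, \ref{L3} holds for the preferred section as soon as it holds for some section.

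\begin{proposition}\label{prop:positive}
Assume that $A$ has a separability idempotent with $e^2e^1=1$. Then every Lu Hopf algebroid $(\cB,\tau)$ over $A$ with $\tau\circ s=t$ is a left Hopf algebroid.
\end{proposition}

\begin{proof}
The formula $\gamma_e(x\oA y)\coloneqq t(e^1)x\ot s(e^2)y$ defines a section of $\pi$. Write
\[
\Delta_e(x)\coloneqq\gamma_e(\Delta(x))=x_{[1]}\ot x_{[2]}\in\cB\ot\cB .
\]
The map $\Delta_e$ is coassociative: if $f^1\ot f^2$ is a second copy of the idempotent, both of its iterates send $x$ to
\[
t(f^1)x_{(1)}\ot s(f^2)t(e^1)x_{(2)}\ot s(e^2)x_{(3)}.
\]
Put $E(z)\coloneqq t(e^1)\,z\,t(e^2)$. As $\tau\circ s=t$, we have $\mu_\tau\circ\gamma_e\circ\pi=E\circ\mu_\tau$. If $\gamma$ is a section as in \ref{L3}, then $\gamma_e=\gamma_e\circ\pi\circ\gamma$ and hence
\begin{equation}\label{eq:right}
x_{[1]}\tau(x_{[2]})=E\big(s(\varepsilon(x))\big)=s(\varepsilon(x))\,t(e^2e^1)=s(\varepsilon(x)).
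\end{equation}
Put $\chi\coloneqq\varepsilon\circ\tau$. By \ref{L2} and \eqref{eq:right},
\begin{equation}\label{eq:chi}
x_{[1]}t\big(\chi(x_{[2]})\big)=x_{[1]}\tau(x_{[2]})x_{[3]}=s\big(\varepsilon(x_{[1]})\big)x_{[2]}=x .
\end{equation}

We have $\Delta_e(t(a)x)=x_{[1]}\ot t(a)x_{[2]}$. Together with \ref{L1}, this shows that
\[
\kappa\colon\cB\oA\cB\to\cB\oAo\cB,\qquad x\oA y\mapsto x_{[1]}\oAo\tau(x_{[2]})y,
\]
is well defined. Finally,
\begin{align*}
\beta(\kappa(x\oA y))&=x_{[1]}\oA x_{[2]}\tau(x_{[3]})y\stackrel{\eqref{eq:right}}{=}x_{[1]}\oA s\big(\varepsilon(x_{[2]})\big)y=x\oA y,\\
\kappa(\beta(x\oAo y))&=x_{[1]}\oAo\tau(x_{[2]})x_{[3]}y=x_{[1]}t\big(\chi(x_{[2]})\big)\oAo y\stackrel{\eqref{eq:chi}}{=}x\oAo y.\qedhere
\end{align*}
\end{proof}

\subsection{The classification}

A separable algebra is a finite product of finite-dimensional simple algebras whose centres are separable over $\K$. The \emph{degree} of such a factor is the square root of its dimension over its centre. We use two standard facts.
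\begin{itemize}
\item In each simple factor, the span of the commutators is the kernel of the reduced trace.
\item If all the degrees are invertible in $\K$, then the trace form of the regular representation is non-degenerate. Its Casimir element is a symmetric separability idempotent \cite{Aguiar}, which in particular satisfies $e^2e^1=1$.
\end{itemize}

\begin{theorem}\label{thm:separable}
Let $A$ be a separable $\K$-algebra.
\begin{enumerate}[label=(\alph*)]
\item Every Lu Hopf algebroid over $A$ is a left Hopf algebroid if and only if $A$ is commutative and has no automorphism other than the identity.
\item Every Lu Hopf algebroid over $A$ with $\tau\circ s=t$ is a left Hopf algebroid if and only if the degree of each simple factor of $A$ is invertible in $\K$.
\end{enumerate}
In both statements, the conclusion may be replaced by: the Lu antipode is a B\"ohm-Szlach\'anyi antipode.
\end{theorem}

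\begin{proof}
The last sentence is Corollary \ref{cor:LuBS}. Sufficiency in (b) follows from Proposition \ref{prop:positive}. In (a), Lemma \ref{lem:L2} gives $\tau\circ s=t\circ\sigma$ with $\sigma$ an injective endomorphism of the finite-dimensional algebra $A$. So $\sigma$ is an automorphism, whence $\sigma=\id$, and (b) applies.

For necessity, suppose that $A$ has a direct factor $A_1$ with an automorphism $\sigma$ such that
\begin{equation}\label{eq:bad}
1\in[A_1,A_1]_\sigma .
\end{equation}
By Example \ref{ex:env} and Corollary \ref{cor:double}, $\cB_1\coloneqq A_1^e\ot H_0$ is a Lu Hopf algebroid over $A_1$ with non-injective Galois map, and it satisfies $\tau\circ s=t\circ\sigma$. If $A=A_1$, this is a counterexample. If $A=A_1\times A_2$, let $\cB_2\coloneqq A_2^e$ with the antipode $\tau_{\id}$, and let $\cB\coloneqq\cB_1\times\cB_2$ with componentwise source and target. Then
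\[
\cB\oA\cB=(\cB_1\ot_{A_1}\cB_1)\times(\cB_2\ot_{A_2}\cB_2),
\]
and similarly for $\cB\oAo\cB$. So $\cB$, with the componentwise structure, is a Lu Hopf algebroid over $A$ whose Galois map is not injective. It satisfies $\tau\circ s=t$ if $\sigma=\id$. It remains to find $A_1$ and $\sigma$ in each case.

If a simple factor $A_1$ has degree zero in $\K$, then its unit has reduced trace zero, and \eqref{eq:bad} holds with $\sigma=\id$. This proves (b).

If a simple factor $A_1=\mathsf{Mat}_n(D)$ is not commutative, with $D$ a division algebra, then it contains an invertible element $u$ of reduced trace zero. Indeed, take a cyclic permutation matrix if $n\geq2$, and any non-zero commutator if $n=1$. Let $\sigma(c)\coloneqq u^{-1}cu$. Since $u\big(bc-\sigma(c)b\big)=[ub,c]$, we have $[A_1,A_1]_\sigma=u^{-1}[A_1,A_1]$, and this space contains $1$.

Finally, let $A$ be commutative with an automorphism $\sigma\neq\id$. Then $[A,A]_\sigma$ is the ideal generated by the elements $c-\sigma(c)$. It is non-zero and $\sigma$-stable, so it is a direct factor $A_1$ whose unit is fixed by $\sigma$. Multiplying by this unit gives $A_1=[A_1,A_1]_\sigma$. This proves (a).
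\end{proof}

In particular, in characteristic zero a counterexample over a separable base must have $\tau\circ s\neq t$, as the one in Theorem \ref{thm:counter}(a) does.

\subsection{Final remarks}\label{ssec:final}

Some authors do not require a Lu antipode to be bijective. Theorem \ref{thm:counter} applies to this weaker notion a fortiori, and the proof of Theorem \ref{thm:noLu} excludes such antipodes as well. For the weaker notion, Proposition \ref{prop:tensor} also holds when $\theta$ is just an anti-endomorphism. One may then replace $H_0$ by a one-sided Hopf algebra of Green, Nichols and Taft \cite{GNT} whose left antipode is anti-multiplicative. The result is again not a left Hopf algebroid, and now $\varepsilon\circ\theta=\varepsilon$, an identity which fails for $H_0$. We do not know whether a bialgebra which is not a Hopf algebra can have a left antipode that is both anti-multiplicative and bijective.

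\end{document}
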